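\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\arc}{\boxplus_\lambda}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\title[Optimal rates for the rectangular Bercovici-Pata bijection]{The matricial model of the rectangular Bercovici-Pata bijection: uniform and optimal rates of convergence}
\author{Claude}
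\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges attached to each symmetric infinitely divisible law $\mu$ a random $d\times d'$ matrix whose symmetrized singular law converges in probability to the image of $\mu$ by the rectangular Bercovici-Pata bijection. We prove that, at ratio $d/d'$, the Kolmogorov distance between these two laws exceeds $t$ with probability at most $Ke^{-cdt^2}$. The constants are universal: nothing is assumed on $\mu$ or on $d\le d'$, and an arbitrary deterministic matrix may be added. The order $d^{-1/2}$ is exact for every non Gaussian $\mu$. It comes only from the randomness of the jumps: for sums of rank-one matrices with arbitrary deterministic weights, we obtain the uniform and optimal rate $(\log d)/d$. The same upper bounds hold for the Hermitian models.
\end{abstract}

\maketitle
{\let\thefootnote\relax
\footnotetext{{\it MSC 2020 subject classifications.} 60B20, 46L54, 60E07, 60E15.}
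\footnotetext{{\it Key words.} Random matrices, rectangular free convolution, infinitely divisible distributions, Kolmogorov distance, rigidity.}}
\tableofcontents

\section*{Introduction}

The rectangular free convolution $\arc$ of \cite{BG09} describes the singular values of sums of large independent rectangular matrices whose dimensions have ratio $\la$. In \cite{BG07}, Benaych-Georges constructed a bijection $\La_\la$ from the symmetric classical infinitely divisible laws to the $\arc$-infinitely divisible ones. He realized it by distributions $\PP^\mu_{d,d'}$ on the $d\times d'$ complex matrices. Let $\tmu_M$ denote the symmetrization of the uniform law on the $d$ singular values of $M$. Theorem 5.3 of \cite{BG07} states that, for $\mu$ fixed and $M$ distributed according to $\PP^\mu_{d,d'}$, the law $\tmu_M$ converges weakly in probability to $\La_\la(\mu)$ as $d\to\infty$ and $d/d'\to\la$. Its proof is written for $\la>0$ and gives no rate.

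In this paper, we replace this limit theorem by an inequality of the same form as the one of Dvoretzky, Kiefer and Wolfowitz \cite{DKW56} for empirical distribution functions. Let $\Kol$ denote the Kolmogorov distance. There are universal constants $c,K>0$ such that for all $\mu$, all $1\le d\le d'$ and all $t>0$,
\begin{equation}\label{i1}
\PP\big(\Kol(\tmu_M,\La_{d/d'}(\mu))>t\big)\le Ke^{-cdt^2}.
\end{equation}
In particular, the convergence is almost sure, it includes the case $\la=0$, and it is uniform in $\mu$. The main step is a finer estimate. Let $u_k,v_k$ be independent uniform unit vectors of $\C^d,\C^{d'}$. For any deterministic matrix $A$ and any real numbers $x_1,\ldots,x_n$, there is an explicit deterministic law $\nu$ such that $M=A+\sum_kx_ku_kv_k^*$ satisfies
\begin{equation}\label{i2}
\PP\big(\Kol(\tmu_M,\nu)>t\big)\le(2d)^Ke^{-cdt}.
\end{equation}
The resulting rates, $d^{-1/2}$ and $(\log d)/d$, are both optimal.

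The Hermitian counterparts of $\PP^\mu_{d,d'}$ were introduced in \cite{BG05,CD05}, and almost sure convergence is proved for a wide class of them in \cite{BGCD12}. We know of no earlier rate for a general $\mu$, in either setting. Estimates related to \eqref{i2} are known under further assumptions. For the Marchenko-Pastur law, G\"otze and Tikhomirov \cite{GT11} obtained $d^{-1}$ times a power of $\log d$. For general covariance matrices, polynomial rates are given in \cite{Ch22}, and the local laws of \cite{KY17,FMPW26,MM26} reach the scale $d^{-1+\eps}$. These works allow more general vectors than ours, but need boundedness assumptions and, for rigidity, regularity of the limit law. For information-plus-noise matrices, the bound of \cite{Gr15} concerns a weaker distance and depends on the size of $A$. For the GUE, the exact order $(\log d)/d$ was found in \cite{CFLW21}. Inequality \eqref{i2} reaches this order with no condition on $A$, the weights, their number or the ratio $d/d'$. This uniformity is what allows us to deduce \eqref{i1}.

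The proof adds the rank-one terms one at a time and moves the spectral parameter along a characteristic. This idea goes back to Marchenko and Pastur \cite{MP67}. Its use at small scales is inspired by \cite{HL19,SW19}. As in the work of Huang and Landon \cite{HL19} on Dyson Brownian motion, we measure the scale by the product of the imaginary parts of the spectral parameter and of the Cauchy transform.

Sections \ref{s1} and \ref{s2} contain the analytic tools. In Section \ref{s3}, we prove a martingale estimate, from which \eqref{i2} is deduced in Section \ref{s4}. Section \ref{s5} contains the main theorem, of which \eqref{i1} is a special case. Optimality is proved in Section \ref{s6}. In the last section, we treat the Hermitian models.

\section{Preliminaries}\label{s1}

The letters $c,K$ denote positive universal constants, which may change from line to line. The constants implied by $O(\cdot)$ are universal too. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert-Schmidt norms, $\im D=(D-D^*)/2i$, and $\C^\pm$ for the open upper and lower half planes. Unless otherwise stated, $1\le d\le d'$ and $\la=d/d'$. The vectors $u,u_k\in\C^d$ and $v,v_k\in\C^{d'}$ are independent and uniform on the unit spheres.

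\subsection{The rectangular $R$-transform and the model}
The facts recalled here are in \cite{BG09} and \cite[Sections 1--5]{BG07}. Let $G_\nu(z)=\int(z-x)^{-1}\ud\nu(x)$. For $\nu$ symmetric, put $m_\nu(\zeta)=\int\zeta(\zeta-x^2)^{-1}\ud\nu(x)$, so that $m_\nu(z^2)=zG_\nu(z)$. The definition of the rectangular $R$-transform $C_\nu$ amounts to the relation
\begin{equation}\label{defC}
m_\nu(\zeta)=1+C_\nu(w)\qquad\text{for}\quad\zeta=\frac{(1+C_\nu(w))(1+\la C_\nu(w))}{w},
\end{equation}
valid for $w<0$ close to $0$, together with $C_\nu(0^-)=0$. The law $\nu$ has compact support if and only if $C_\nu$ extends analytically to a neighborhood of $0$. In that case, \eqref{defC} holds for all small complex $w\neq0$, and the inverse of $w\mapsto\zeta$ near infinity is $w=m_\nu(\zeta)(\la m_\nu(\zeta)+1-\la)/\zeta$. One has $C_{\nu\arc\nu'}=C_\nu+C_{\nu'}$, and $\arc$ is weakly continuous.

A symmetric infinitely divisible law $\mu$ has Fourier transform $e^{\psi_\mu}$, where
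$$\psi_\mu(\xi)=\int(\cos\xi x-1)\frac{1+x^2}{x^2}\ud G(x)$$
for a finite symmetric measure $G$. The law $\La_\la(\mu)$ is the one with rectangular $R$-transform $w\int\frac{1+x^2}{1-wx^2}\ud G(x)$, and $\La_\la$ is weakly continuous. The distribution $\PP^\mu_{d,d'}$ is defined by
\begin{equation}\label{fourier}
\E\, e^{i\operatorname{Re}\Tr B^*M}=\exp\big(d\,\E\,\psi_\mu(\operatorname{Re}\langle u,Bv\rangle)\big)\qquad(B\in\C^{d\times d'}).
\end{equation}

For a finite measure $\rho$ on $(0,\infty)$, we denote by $P_\rho$ the image by $\La_\la$ of the compound Poisson law with exponent $\int(\cos\xi\sqrt s-1)\ud\rho(s)$. Thus
$$C_{P_\rho}(w)=\int\frac{ws}{1-ws}\ud\rho(s).$$
When a measure on $[0,\infty)$ is used as $\rho$, its mass at $0$ is discarded.

\subsection{A smoothing inequality}
Let $F_\nu$ be the distribution function of $\nu$, and $\Kol(\nu,\nu')=\sup|F_\nu-F_{\nu'}|$. This distance is jointly lower semicontinuous for weak convergence. Hence, if random probability measures $\nu_q'$ converge in law to $\nu'$ and deterministic ones $\nu_q$ converge to $\nu$,
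\begin{equation}\label{lsc}
\PP(\Kol(\nu',\nu)>t)\le\liminf_q\PP(\Kol(\nu'_q,\nu_q)>t).
\end{equation}
For $z\in\C^+$, let $\omega_z$ be the Cauchy law with center $\operatorname{Re}z$ and parameter $\im z$, and put
$$\theta_\nu(z)=\int\arg(z-x)\ud\nu(x)=\pi\int(1-F_\nu)\ud\omega_z.$$
Letting $z$ tend to the real axis, one sees that
\begin{equation}\label{theta}
\sup_{\C^+}|\theta_\nu-\theta_{\nu'}|=\pi\Kol(\nu,\nu').
\end{equation}
The next lemma is a variant of Bai's inequality \cite{Ba93} which requires no regularity of $\nu$.

\begin{lem}\label{smooth}
Let $\nu$ be a probability measure, $\nu'$ a random one, and $J\ge1$ an integer. Suppose that $\PP(|\theta_{\nu'}(z)-\theta_\nu(z)|>1/J)\le p$ for all $z\in\C^+$ such that $\im z\,|\im G_\nu(z)|\ge1/(10J)$. Then $\PP(\Kol(\nu',\nu)>5/J)\le Jp$.
\end{lem}

\begin{proof}
Convolving both measures with $\omega_{i\eps}$ replaces $\theta(z),G(z)$ by $\theta(z+i\eps),G(z+i\eps)$, and preserves the hypothesis. By \eqref{lsc}, we may thus assume that $F_\nu$ is continuous and strictly increasing.

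For $1\le j\le J-2$, let $I_j=F_\nu^{-1}([j/J,(j+1)/J])$. Let $z_j$ be the midpoint of $I_j$ plus $i|I_j|/6$. On $I_j$ one has $|z_j-x|^2\le10(\im z_j)^2$, so the hypothesis applies to $z_j$. Moreover, $\omega_{z_j}(I_j)=\frac2\pi\arctan3>\frac34$.

Suppose that $D=\Kol(\nu',\nu)>5/J$. Put $H=F_{\nu'}-F_\nu$ and assume $D=\sup H$, the other case being symmetric. If $H(x)>4/J$, the integer $j$ such that $(j-1)/J\le F_\nu(x)<j/J$ lies in $[1,J-2]$, and $H\ge H(x)-2/J$ on $I_j$. Hence $\int H\ud\omega_{z_j}\ge\frac34(H(x)-2/J)-\frac14D$. Letting $H(x)$ tend to $D$, we get
$$\max_j|\theta_{\nu'}(z_j)-\theta_\nu(z_j)|\ge\pi\Big(\frac D2-\frac3{2J}\Big)>\frac1J.$$
A union bound concludes the proof.
\end{proof}

\subsection{Block matrices}\label{blocks}
Let $m\in\{1,2\}$, and let $\Pi_j$ be the orthogonal projection of $\C^{d_1}\oplus\cdots\oplus\C^{d_m}$ onto its $j$-th summand. A diagonal $m\times m$ matrix $Z$ is identified with $\sum_jZ_j\Pi_j$. Let $W$ be the random matrix with $m$ independent columns, the $j$-th one being uniform on the unit sphere of the $j$-th summand.

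Adamczak \cite[Theorem 2.3]{Ad15} proved the Hanson-Wright inequality for any centered random vector whose convex $1$-Lipschitz functions deviate from their mean by $r$ with probability at most $2e^{-r^2/\kappa^2}$. His constants depend only on $\kappa$. By concentration on spheres, the vector $\mathbf u=W(\sqrt{d_j})_{j\le m}$ has this property with a universal $\kappa$. Separating real and imaginary parts, we get, for any complex matrix $D$,
\begin{equation}\label{HW}
\PP(|\mathbf u^*D\mathbf u-\Tr D|>r)\le K\exp\Big(-c\min\Big(\frac{r^2}{\|D\|_2^2},\frac r{\|D\|}\Big)\Big).
\end{equation}

If $\im D>0$, the eigenvalues of $D$ lie in $\C^+$, and $\Tr\log D$ denotes the sum of their principal logarithms. For $h$ a real symmetric $m\times m$ matrix, $\det(1-hP)$ does not vanish on the convex set $\{P:\im P<0\}$. We denote by $L(h,P)$ its continuous logarithm on this set which tends to $0$ as $P\to0$. Then
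\begin{equation}\label{logdet}
\Tr\log(D-WhW^*)-\Tr\log D=L(h,W^*D^{-1}W)\qquad(\im D>0).
\end{equation}
Indeed, both sides are continuous logarithms of the same function of $D$, and tend to $0$ for $D=iy$, $y\to+\infty$.

In the rectangular case, $m=2$ and $(d_1,d_2)=(d,d')$. We put
$$H_M=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
If $u,v$ are the columns of $W$, then $H_{M+xuv^*}=H_M+W(x\sigma)W^*$. Moreover,
\begin{equation}\label{herm}
\im\Tr\log(z-H_M)=2d\,\theta_{\tmu_M}(z)+(d'-d)\arg z.
\end{equation}

\section{Subordination and the logarithmic potential}\label{s2}

Fix a $d\times d'$ matrix $A$ and a finite measure $\rho$ on $(0,\infty)$ with bounded support. The law $\nu=\tmu_A\arc P_\rho$ has compact support. For $z\in\C^+$, define
$$g_1=G_\nu(z),\qquad g_2=\la g_1+\frac{1-\la}z,\qquad w=g_1g_2,\qquad\alpha_j=-\im g_j.$$
Since $g_1,g_2\in\C^-$, we have $w\notin[0,\infty)$. So we can define
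$$Z_1=z-\int\frac{sg_2}{1-ws}\ud\rho(s),\qquad Z_2=z-\la\int\frac{sg_1}{1-ws}\ud\rho(s).$$
Part (i) below is a form of the subordination property studied in \cite{BBG09}.

\begin{lem}\label{sub}
For all $z\in\C^+$:
\begin{itemize}
\item[(i)] $\im Z_j\ge\im z$ and $\Tr\Pi_j(Z-H_A)^{-1}=d_jg_j$, for $j=1,2$;
\item[(ii)] $|g_1|^2\im Z_1\le\alpha_1$ and $\displaystyle\int\Big|\frac{ws}{1-ws}\Big|^2\ud\rho(s)\le1$;
\item[(iii)] $2d\,\theta_\nu(z)+(d'-d)\arg z=\im\Phi$, where
$$\Phi=\Tr\log(Z-H_A)+\sum_jd_j(z-Z_j)g_j+d\int\log(1-g_1g_2s)\ud\rho(s).$$
\end{itemize}
\end{lem}

\begin{proof}
(i) One computes
\begin{equation}\label{imZ}
\im Z_1=\im z+\int\frac{s\alpha_2+s^2|g_2|^2\alpha_1}{|1-ws|^2}\ud\rho(s),
\end{equation}
and similarly for $Z_2$. So $\im Z_j\ge\im z$, and both sides of the trace identities are analytic on $\C^+$. It suffices to check them for large $|z|$. There, \eqref{defC} gives $zg_1=1+C_\nu(w)$ and $zg_2=1+\la C_\nu(w)$. Put $a=C_{\tmu_A}(w)$. By additivity, $Z_1g_1=1+a$ and $Z_2g_2=1+\la a$. Hence $\zeta=Z_1Z_2$ satisfies $m_{\tmu_A}(\zeta)=1+a$, by \eqref{defC} again. The diagonal blocks of $(Z-H_A)^{-1}$ are $Z_2(\zeta-AA^*)^{-1}$ and $Z_1(\zeta-A^*A)^{-1}$. Their traces are $d(1+a)/Z_1=dg_1$ and $(d'+da)/Z_2=d'g_2$.

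(ii) With $R=(Z-H_A)^{-1}$, we have $-\im R=R^*(\im Z)R$. Therefore
$$d\alpha_1\ge\im Z_1\,\|\Pi_1R\Pi_1\|_2^2\ge d|g_1|^2\im Z_1.$$
The second inequality follows from the first one and \eqref{imZ}.

(iii) View $\Phi$ as a function of independent variables $z,Z_1,Z_2,g_1,g_2$. At our point, its derivatives in $Z_j$ vanish by (i), and its derivatives in $g_j$ vanish by the definition of $Z$. So its total derivative in $z$ is $\sum_jd_jg_j=2dG_\nu(z)+(d'-d)/z$. Since $\Phi-(d+d')\log z\to0$ as $z\to i\infty$, we get $\Phi=2d\int\log(z-x)\ud\nu(x)+(d'-d)\log z$.
\end{proof}

\begin{lem}\label{env}
Let $\rho_0,\rho_1$ be as $\rho$ above. For $\tau\in[0,1]$, let $\nu_\tau$ and $w_\tau$ be associated with $A$ and $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$. Then, on $\C^+$,
$$\theta_{\nu_1}(z)-\theta_{\nu_0}(z)=\frac12\int_0^1\!\!\int\arg(1-w_\tau(z)s)\ud(\rho_1-\rho_0)(s)\ud\tau.$$
\end{lem}

\begin{proof}
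The functions $C_{\nu_\tau}$ are analytic on a fixed disc around $0$, and affine in $\tau$. By \eqref{defC} and the implicit function theorem, $w,g_j,Z_j$ are smooth in $\tau\in[0,1]$ when $|z|$ is large. As $\Phi$ is stationary in $Z$ and $g$, we have $\partial_\tau\Phi=d\int\log(1-w_\tau s)\ud(\rho_1-\rho_0)(s)$. This gives the formula for large $|z|$. The map $(\tau,z)\mapsto w_\tau(z)\in\C\setminus[0,\infty)$ is continuous, and analytic in $z$. So both sides are harmonic on $\C^+$, and they agree everywhere.
\end{proof}

\section{A martingale estimate along a discrete characteristic}\label{s3}

We use the notation of Section \ref{blocks}. Let $H_0$ be a deterministic Hermitian matrix, $h_1,\ldots,h_n$ real symmetric $m\times m$ matrices, and $W_1,\ldots,W_n$ independent copies of $W$. Put $H_k=H_{k-1}+W_kh_kW_k^*$. Let $Z(0)$ and $g$ be diagonal $m\times m$ matrices such that
$$\im Z(0)>0,\qquad\alpha:=-\im g>0,\qquad\Tr\Pi_j(Z(0)-H_0)^{-1}=d_jg_j\quad(j\le m).$$
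Define the deterministic quantities
\begin{gather*}
T_k=(1-h_kg)^{-1}h_k,\qquad t_k=\alpha^{1/2}T_k\alpha^{1/2},\\
Z_j(k)=Z_j(k-1)+(T_k)_{jj}/d_j,\qquad N_j(k)=d_j\alpha_j\im Z_j(k).
\end{gather*}
The matrix $T_k$ equals its transpose, and $\im T_k=-T_k^*\alpha T_k$. Hence $\im t_k=-t_k^*t_k$. It follows that $\|t_k\|\le1$ and
\begin{equation}\label{decr}
N_j(k-1)-N_j(k)=\sum_i|(t_k)_{ij}|^2\in[0,1].
\end{equation}
As long as $\im Z(k)>0$, we put
$$f_k=\Tr\log(Z(k)-H_k)-\Tr\log(Z(0)-H_0)-\sum_{i\le k}\big(L(h_i,g)+\Tr gT_i\big).$$

\begin{propo}\label{core}
Let $N>0$ and $\Gamma\ge1$. Suppose that $N_j(n)\ge N$ and $N_j(0)-N_j(n)\le\Gamma$ for all $j$. Then
$$\PP(|\im f_n|>N)\le(2\Gamma)^Ke^{-cN}.$$
\end{propo}

\begin{proof}
We may assume that $N$ exceeds a large universal constant, since otherwise the bound is trivial. Let $\delta\le1/8$ be a small universal constant, chosen in Step 5. The constants of Steps 1--4 do not depend on it. We control $f_k$ together with
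\begin{gather*}
e_j(k)=\im Z_j(k)\,\big(\Tr\Pi_j(Z(k)-H_k)^{-1}-d_jg_j\big),\\
Y_k=\sum_j\varphi(e_j(k)),\qquad\text{where }\varphi(e)=\sqrt{1+|e|^2}.
\end{gather*}
Note that $Y_0=m\le\delta N$.

In Steps 1--4, we fix $k$, condition on $W_1,\ldots,W_{k-1}$, and assume $Y_{k-1}\le\delta N$. We drop the index $k$ from $h_k,T_k,t_k,W_k,N_j(k)$, and set
$$p_j=\sum_i|t_{ij}|^2,\qquad\ell=\sum_j\frac{p_j}{N_j}\le\frac2N,\qquad\kappa=\ell+\delta^2N^2\sum_j\frac{p_j}{N_j^2}.$$

\smallskip\noindent{\it Step 1. The shift of the spectral parameter.}
Let $\eta=\im Z(k)$. Let $B_-,B,B_+$ be the matrices $\eta^{1/2}D^{-1}\eta^{1/2}$ for $D$ equal to $Z(k-1)-H_{k-1}$, $Z(k)-H_{k-1}$, $Z(k)-H_k$, respectively. Put $\Delta=\sum_j(t_{jj}/N_j)\Pi_j$. Then $\im B^{-1}=1$, $B_-^{-1}=B^{-1}-\Delta$ and $\im B_-^{-1}\ge1$. Hence $B$ and $B_-$ are contractions, and
$$BB^*=B^*B=-\im B,\qquad B_-B_-^*\le-\im B_-,\qquad B_--B=B_-\Delta B=B\Delta B_-.$$
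Define
$$a_j=\Tr\Pi_jB_--N_j\frac{g_j}{\alpha_j},\qquad\eps_j=\frac{\Tr\Pi_jB}{N_j}-\frac{g_j}{\alpha_j}.$$
We have $e_j(k-1)=(1+p_j/N_j)a_j$. So $|a_j|\le\delta N$, and $\|\Pi_jB_-\|_2^2\le N_j+|a_j|\le2N_j$. Since $B=B_-(1-\Delta B)$ and $\|\Delta\|\le1/N$, we get $\|B\Pi_j\|_2^2=\|\Pi_jB\|_2^2\le8N_j$. Therefore
\begin{equation}\label{shift}
\|B\Delta\|_2^2=\|\Delta B\|_2^2\le8\ell,\qquad|N_j\eps_j-a_j|=|\Tr\Pi_jB_-\Delta B|\le4\sqrt{N_j\ell}.
\end{equation}
It follows that $|\eps_j|\le1/4$ and, using $p_j\le1$, that
\begin{equation}\label{beta}
\beta:=\sum_jp_j|\eps_j|^2=O(\kappa),\qquad\sum_jp_j|\eps_j|\le\sum_j\frac{p_j}{N_j}|a_j|+8\ell.
\end{equation}
We shall also need the sharper bound
\begin{equation}\label{ward}
\|B\Pi_j\|_2^2=\|\Pi_jB\|_2^2=N_j(1-\im\eps_j)\le N_j(1+|\eps_j|).
\end{equation}

\smallskip\noindent{\it Step 2. The random quadratic forms.}
Put
$$\Xi=\eta^{-1/2}W\alpha^{-1/2},\qquad Q=\Xi^*B\Xi-g\alpha^{-1},\qquad S_l=\Xi^*B\Pi_lB\Xi.$$
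For any $D$, the entry $(i,j)$ of $\Xi^*D\Xi$ is $\mathbf u^*\Pi_iD\Pi_j\mathbf u/\sqrt{N_iN_j}$. Thus
$$\E Q=\diag(\eps_j),\qquad\E S_l=\diag(\sigma_{lj}),\qquad\text{with }\sigma_{lj}=\frac{\Tr\Pi_jB\Pi_lB}{N_j}.$$
By the Cauchy-Schwarz inequality and \eqref{ward},
\begin{equation}\label{sig}
\sum_l|\sigma_{lj}|\le\frac{\|\Pi_jB\|_2\|B\Pi_j\|_2}{N_j}\le1+|\eps_j|.
\end{equation}
Write $\mathring Q=Q-\E Q$, $\mathring S_l=S_l-\E S_l$, and
$$X=\|t\mathring Q\|_2+\sum_l\|t\mathring S_l\|_2.$$
For $D=B$ or $D=B\Pi_lB$, the matrix $\Pi_iD\Pi_j$ is a contraction with squared Hilbert-Schmidt norm at most $2N_j$. The variable $X$ is at most a sum of boundedly many terms of the form
$$\sqrt{\frac{p_i}{N_iN_j}}\;\big|\mathbf u^*\Pi_iD\Pi_j\mathbf u-\Tr\Pi_iD\Pi_j\big|.$$
The prefactor is at most $\sqrt{\ell/N_j}$, and also at most $\|t\|_2/N$. So \eqref{HW} gives
$$\PP(X>r)\le K\exp\Big(-c\min\Big(\frac{r^2}\ell,\ r\max\Big(\frac1{\sqrt\ell},\frac N{\|t\|_2}\Big)\Big)\Big).$$
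Since $\ell\le\|t\|_2^2/N$ and $\|t\|_2\le\sqrt2$, we deduce
\begin{equation}\label{tails}
\PP(X>r)\le Ke^{-cr/\sqrt\ell},\qquad\PP(X>1/4)\le Ke^{-cN/\|t\|_2}\le K\|t\|_2^2e^{-cN}.
\end{equation}
(If $t=0$, then $X=0$.) In Steps 3 and 4, we work on the event $\{X\le1/4\}$. There $\|tQ\|\le1/2$, $\|tQ\|_2^2\le2X^2+2\beta$ and $\|tS_l\|=O(1)$.

\smallskip\noindent{\it Step 3. The increment of $f$.}
Let $P=W^*(Z(k)-H_{k-1})^{-1}W$, so that $P-g=\alpha^{1/2}Q\alpha^{1/2}$. We have
\begin{equation}\label{factor}
1-hP=(1-hg)\,\alpha^{-1/2}(1-tQ)\alpha^{1/2}.
\end{equation}
Use \eqref{logdet}, and follow the logarithms along the segments $[Z(k-1),Z(k)]$ and $[g,P]$. This gives
$$f_k-f_{k-1}=-\Tr\log(1-\Delta B)+\Tr\log(1-tQ)-\Tr gT,$$
where both logarithms are given by their power series. Now $\Tr\Delta B=\Tr gT+\Tr t\,\E Q$. By \eqref{shift} and \eqref{beta},
\begin{equation}\label{incf}
f_k-f_{k-1}=-\Tr t\mathring Q+O(\kappa+X^2).
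\end{equation}

\smallskip\noindent{\it Step 4. The increment of $Y$.}
By \eqref{factor} and the Woodbury formula,
$$B_+=B+B\,\Xi(1-tQ)^{-1}t\,\Xi^*B.$$
Since $e_l(k)-a_l=\Tr\Pi_l(B_+-B_-)$, we obtain
$$e_l(k)-a_l=\Tr\Pi_l(B-B_-)+\Tr tS_l+\Tr tQtS_l+\Tr(tQ)^2(1-tQ)^{-1}tS_l.$$
The last term is $O(\kappa+X^2)$, and so is $\Tr tQt\mathring S_l$. Next, $\Tr t\,\E S_l=\Tr\Pi_lB\Delta B$, and
$$\Tr\Pi_l(B-B_-+B\Delta B)=-\Tr\Pi_lB\Delta B_-\Delta B=O(\ell)$$
by \eqref{shift}. Hence $e_l(k)=a_l+\xi_l+\gamma_l+O(\kappa+X^2)$, where
$$\xi_l=\Tr t\mathring S_l+\Tr t\mathring Qt\,\E S_l,\qquad\gamma_l=\sum_{i,j}\sigma_{lj}\,t_{ji}\,\eps_i\,t_{ij}.$$
The variable $\xi_l$ is centered and is $O(X)$. By \eqref{sig}, the symmetry of $t$, and \eqref{beta},
\begin{equation}\label{drift}
\sum_l|\gamma_l|\le\sum_{i,j}|t_{ij}|^2|\eps_i|(1+|\eps_j|)\le\sum_ip_i|\eps_i|+\beta\le\sum_i\frac{p_i}{N_i}|a_i|+O(\kappa).
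\end{equation}
The main term on the right is exactly compensated by the decrease of $\im Z$. Indeed, $\varphi$ is convex on $\C\simeq\R^2$ and $\nabla\varphi(a)\cdot a\ge|a|-1$, so
$$\varphi(e_l(k-1))\ge\varphi(a_l)+\frac{p_l}{N_l}(|a_l|-1).$$
As $\varphi$ is $1$-Lipschitz, with Hessian bounded by $1$,
$$\varphi(e_l(k))\le\varphi(a_l)+\nabla\varphi(a_l)\cdot\xi_l+|\gamma_l|+O(\kappa+X^2).$$
Subtracting, summing over $l$ and using \eqref{drift}, we get
\begin{equation}\label{incY}
Y_k-Y_{k-1}\le\sum_l\nabla\varphi(a_l)\cdot\xi_l+K(\kappa+X^2).
\end{equation}

\smallskip\noindent{\it Step 5. Conclusion.}
Let $(U_k)$ be one of the three processes $(Y_k)$, $(\im f_k)$, $(-\im f_k)$. By \eqref{incf} and \eqref{incY}, on $\{X\le1/4\}$ the increment $U_k-U_{k-1}$ is at most $K\kappa+V$. Here $V=\xi+KX^21_{X\le1/4}$, and $\xi$ is centered and is $O(X)$. So $V=O(X)$ and $\E V=O(\ell)$. Since $\ell\le2/N$ is small, \eqref{tails} gives $\E\,V^2e^{|V|}=O(\ell)$. As $e^V\le1+V+V^2e^{|V|}$, we obtain, on $\{Y_{k-1}\le\delta N\}$ and with the indices restored,
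$$\E\big[e^{U_k-U_{k-1}}1_{X_k\le1/4}\,\big|\,W_1,\ldots,W_{k-1}\big]\le e^{K\kappa_k}.$$
Let $\Omega_k$ be the event that $Y_{i-1}\le\delta N$ and $X_i\le1/4$ for all $1\le i\le k$. Then $1_{\Omega_k}\exp(U_k-K\sum_{i\le k}\kappa_i)$ is a nonnegative supermartingale, whose initial value is at most $e^2$.

By \eqref{decr}, $N_j(k-1)=N_j(k)+p_j\le2N_j(k)$. Hence
$$\frac{p_j}{N_j(k)}\le2\log\frac{N_j(k-1)}{N_j(k)},\qquad\frac{p_j}{N_j(k)^2}\le\frac2{N_j(k)}-\frac2{N_j(k-1)}.$$
Summing, $\sum_k\kappa_k\le4\log(2\Gamma)+4\delta^2N$. Choose $\delta$ such that $4K\delta\le1/2$. The maximal inequality gives
$$\PP(\exists k:\ \Omega_k\text{ holds and }U_k>\delta N)\le e^2(2\Gamma)^{4K}e^{-\delta N/2}.$$
If $\Omega_n$ fails, there is a $k$ such that either $\Omega_k$ holds and $Y_k>\delta N$, or $Y_{k-1}\le\delta N$ and $X_k>1/4$. By \eqref{tails} and \eqref{decr}, the second possibility has probability at most $Ke^{-cN}\sum_k\|t_k\|_2^2\le2K\Gamma e^{-cN}$. Applying the last display to the three processes ends the proof.
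\end{proof}

\section{Sums of rank-one matrices with deterministic weights}\label{s4}

\begin{Th}\label{rigid}
Let $1\le d\le d'$, let $A$ be any $d\times d'$ matrix, and let $x_1,\ldots,x_n$ be any real numbers. Put
$$M=A+\sum_{k=1}^nx_ku_kv_k^*,\qquad\rho=\frac1d\sum_{k=1}^n\delta_{x_k^2}.$$
Then for all $t>0$,
$$\PP\big(\Kol(\tmu_M,\tmu_A\arc P_\rho)>t\big)\le(2d)^Ke^{-cdt}.$$
\end{Th}

\begin{proof}
We may assume $1/d\le t\le1$. Let $\nu=\tmu_A\arc P_\rho$, $J=\lceil5/t\rceil\le6d$, and $N=d/(10J)\ge dt/60$. Fix $z\in\C^+$ such that $\im z\,|\im G_\nu(z)|\ge1/(10J)$.

We apply Proposition \ref{core} with $H_0=H_A$, $h_k=x_k\sigma$, and with $g$ and $Z(0)=Z$ as in Section \ref{s2}. This is allowed by Lemma \ref{sub}(i). We have
$$T_k=\frac1{1-wx_k^2}\begin{pmatrix}x_k^2g_2&x_k\\x_k&x_k^2g_1\end{pmatrix},\qquad L(h_k,g)=\log(1-wx_k^2).$$
Hence $Z_1(n)=Z_2(n)=z$ and $\sum_k\Tr gT_k=\sum_jd_j(z-Z_j)g_j$. By \eqref{herm} and Lemma \ref{sub}(iii),
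$$\im f_n=2d\,(\theta_{\tmu_M}(z)-\theta_\nu(z)).$$

It remains to check the bounds on $N_j$. Since $\alpha_2\ge\la\alpha_1$, we have
$$N_2(n)\ge N_1(n)=d\alpha_1\im z\ge N.$$
By Lemma \ref{sub}(ii), $N_1(0)\le d\alpha_1^2/|g_1|^2\le d$. Then \eqref{decr} gives $\sum_k|(t_k)_{12}|^2\le d$. By Lemma \ref{sub}(ii) again,
$$\sum_k|(t_k)_{22}|^2\le\sum_k\Big|\frac{wx_k^2}{1-wx_k^2}\Big|^2\le d.$$
So $N_2(0)-N_2(n)\le2d$, whatever the size of $d'$, and we can take $\Gamma=2d$. Thus
$$\PP\big(|\theta_{\tmu_M}(z)-\theta_\nu(z)|>1/J\big)\le(4d)^Ke^{-cN},$$
and Lemma \ref{smooth} concludes the proof.
\end{proof}

\begin{rmq}\label{gauss}
Taking $A=0$ and $x_k=1$ gives the rate $(\log d)/d$ for the sums considered in \cite[Proposition 6.1]{BG07}, the parameters being taken at their finite dimensional values. Taking $x_k=\sqrt{d/n}$ and letting $n\to\infty$ in \eqref{lsc} shows that the bound of the theorem also holds for $\Kol(\tmu_{A+M},\tmu_A\arc\La_\la(\mu))$, when $\mu$ is the standard Gaussian law and $M$ has law $\PP^\mu_{d,d'}$. This is the information-plus-noise model, with an arbitrary $A$.
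\end{rmq}

\section{A uniform inequality for the matricial model}\label{s5}

We can now state the main theorem.

\begin{Th}\label{main}
There are universal constants $c,K>0$ with the following property. Let $1\le d\le d'$, $\la=d/d'$, $t>0$, and let $A$ be any $d\times d'$ matrix.
\begin{itemize}
\item[(a)] For any symmetric infinitely divisible law $\mu$, if $M$ has law $\PP^\mu_{d,d'}$, then
$$\PP\big(\Kol(\tmu_{A+M},\tmu_A\arc\La_\la(\mu))>t\big)\le Ke^{-cdt^2}.$$
\item[(b)] Let $X_1,\ldots,X_n$ be any independent real random variables, independent of the $u_k,v_k$. Put $M=\sum_kX_ku_kv_k^*$ and $\rho=\frac1d\sum_k\operatorname{Law}(X_k^2)$. Then
$$\PP\big(\Kol(\tmu_{A+M},\tmu_A\arc P_\rho)>t\big)\le Ke^{-cdt^2}.$$
\end{itemize}
\end{Th}

The proof requires a lemma on the dependence of $\tmu_A\arc P_\rho$ on $\rho$. Since the mass of $\rho$ is not bounded, we first attach a weight $b:(0,\infty)\to(0,1]$ to $\rho$. If $\rho$ has mass at most $20$, put $b=1$. Otherwise, put $b(s)=\min(s/r_0,1)$, where $r_0>0$ is chosen such that $\int b^2\ud\rho=20$. This is possible by continuity. In both cases, $\int b^2\ud\rho\le20$.

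\begin{lem}\label{stab}
Let $\rho,\rho'$ be finite measures on $(0,\infty)$ with bounded supports, and let $b$ be the weight attached to $\rho$. Then
$$\Kol(\tmu_A\arc P_\rho,\tmu_A\arc P_{\rho'})\le KV,\qquad\text{where}\quad V=\sup_{r>0}\Big|\int_{(0,r]}b\ud(\rho'-\rho)\Big|.$$
\end{lem}

\begin{proof}
We may assume $V\le1$. For $\phi$ continuous with total variation $\operatorname{Var}\phi$, an integration by parts gives
\begin{equation}\label{ibp}
\Big|\int\phi\,b\ud(\rho'-\rho)\Big|\le(\sup|\phi|+\operatorname{Var}\phi)\,V.
\end{equation}
We use Lemma \ref{env} with $\rho_0=\rho$ and $\rho_1=\rho'$. By \eqref{theta} and \eqref{ibp}, it suffices to show that for every $w=w_\tau(z)$, the function $\phi(s)=\arg(1-ws)/b(s)$ satisfies $\sup|\phi|+\operatorname{Var}\phi\le K$.

The function $s\mapsto\arg(1-ws)$ is monotone and bounded by $\pi$ in absolute value. This settles the case $b=1$, and the interval $[r_0,\infty)$ in the other case. In that other case, \eqref{ibp} with $\phi=b$ gives $\int b^2\ud\rho_\tau\ge18$. If we had $|w|r_0\ge1/2$, then
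$$\Big|\frac{ws}{1-ws}\Big|\ge\frac{s/r_0}{2+s/r_0}\ge\frac{b(s)}3,$$
which would contradict Lemma \ref{sub}(ii) for $\rho_\tau$. So $|w|r_0<1/2$. On $(0,r_0]$, we can therefore write
$$\phi(s)=-\im\sum_{p\ge1}\frac{(wr_0)^p}p\Big(\frac s{r_0}\Big)^{p-1},$$
whose supremum and variation are at most $\log2$.
\end{proof}

\begin{proof}[Proof of the theorem]
(b) By truncation, \eqref{lsc} and the continuity of $\arc$ and $\La_\la$, we may assume that the $X_k$ are bounded. We may also assume $d^{-1/2}\le t\le1$. Let $\rho'=\frac1d\sum_k\delta_{X_k^2}$. Theorem \ref{rigid}, applied conditionally on the $X_k$, gives
$$\PP\big(\Kol(\tmu_{A+M},\tmu_A\arc P_{\rho'})>t/2\big)\le(2d)^Ke^{-cdt}.$$
As $dt\ge\sqrt d$ and $t\le1$, this is at most $Ke^{-cdt^2}$, with other constants.

By Lemma \ref{stab}, it remains to bound $V$. Put $b(0)=0$ and $b_k=b(X_k^2)$, so that $\sum_k\E\,b_k^2\le20d$. Let $\epsilon_k$ be independent random signs, and let $0<a\le1/2$. By symmetrization,
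$$\E\,e^{adV}\le\E\exp\Big(2a\sup_r\Big|\sum_k\epsilon_kb_k1_{X_k^2\le r}\Big|\Big).$$
Given the $X_k$, the supremum is at most a maximum of partial sums of independent symmetric variables. By L\'evy's maximal inequality,
$$\E\,e^{adV}\le4\prod_k\E\cosh(2ab_k)\le4\prod_k(1+4a^2\E\,b_k^2)\le4e^{80a^2d}.$$
Taking $a=y/160$, we get $\PP(V>y)\le4e^{-dy^2/320}$ for $0<y\le1$. This proves (b).

(a) Apply (b) to $n=dq$ independent variables with Fourier transform $e^{\psi_\mu/q}$. The Fourier transform of the sum $\sum_kX_ku_kv_k^*$ is
$$B\mapsto\big(\E\exp(\psi_\mu(\operatorname{Re}\langle u,Bv\rangle)/q)\big)^{dq},$$
which tends to \eqref{fourier} as $q\to\infty$. The law $P_\rho$ is the image by $\La_\la$ of the law with exponent $q(e^{\psi_\mu/q}-1)$, so it tends to $\La_\la(\mu)$. We conclude by \eqref{lsc}.
\end{proof}

\begin{cor}\label{as}
Let $M_d$ have law $\PP^\mu_{d,d'}$, where $d'\ge d$ depends on $d$. Then
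$$\E\,\Kol(\tmu_{M_d},\La_{d/d'}(\mu))\le Kd^{-1/2}.$$
If $d/d'\to\la\in[0,1]$, then $\La_{d/d'}(\mu)\to\La_\la(\mu)$ weakly, and $\tmu_{M_d}\to\La_\la(\mu)$ weakly almost surely, whatever the joint law of the $M_d$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and the Borel-Cantelli lemma, only the continuity of $\la\mapsto\La_\la(\mu)$ on $[0,1]$ needs a proof. The rectangular $R$-transform $C$ of $\La_\la(\mu)$ does not depend on $\la$. Choose $w_0>0$ such that $C>-1$ on $(-w_0,0)$. By analyticity, \eqref{defC} holds for $\nu=\La_\la(\mu)$ on this whole interval, for every $\la$. This identity passes to vague limits when $\la$ varies, and it determines a symmetric measure. So every vague limit point of $\La_{d/d'}(\mu)$ is $\La_\la(\mu)$.
\end{proof}

\section{Optimality of the rates}\label{s6}

\subsection{Non Gaussian laws}
The order $d^{-1/2}$ is attained as soon as $\mu$ has jumps.

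\begin{propo}\label{lower}
Let $\mu$ be a symmetric infinitely divisible law whose measure $G$ is not carried by $\{0\}$. If $M_d$ has law $\PP^\mu_{d,d'}$ and $d/d'\to\la\in[0,1]$, then
$$\liminf_{d\to\infty}\sqrt d\;\E\,\Kol(\tmu_{M_d},\La_{d/d'}(\mu))>0.$$
\end{propo}

\begin{proof}
Denote this Kolmogorov distance by $D$. Choose a symmetric compact set $I\subset\R\setminus\{0\}$ to which $(1+x^2)x^{-2}\ud G(x)$ gives a mass $a>0$. Let $x,x_1,x_2,\ldots$ be distributed according to the normalized restriction of this measure to $I$. By \eqref{fourier}, we can write
$$M_d=M'+\sum_{k\le\mathcal N}x_ku_kv_k^*,$$
where $\mathcal N$ is a Poisson variable with mean $ad$, and all the variables on the right, as well as $x$, are independent.

Let $g_1,g_2,w$ be defined from $\nu=\La_\la(\mu)$ by the formulas of Section \ref{s2}. Take $z=re^{i\pi/4}$, with $r$ so large that $\im z\ge2\max I$ and $w\in\C^-$. This is possible because $z^2w\to1$ as $r\to\infty$. We use the identity $\E(\mathcal N-ad)F(\mathcal N)=ad\,\E(F(\mathcal N+1)-F(\mathcal N))$. With \eqref{logdet} and \eqref{herm}, it gives
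$$\E\big[(\mathcal N-ad)\,\theta_{\tmu_{M_d}}(z)\big]=\frac a2\,\E\im L(x\sigma,P),\qquad P=W^*(z-H_{M_d})^{-1}W,$$
where $W$ is independent of $(x,M_d)$. By \eqref{HW} and Corollary \ref{as}, $P\to\diag(g_1,g_2)$ in probability. Moreover, $\|x\sigma P\|\le1/2$. So the right-hand side tends to $\frac a2\E\arg(1-wx^2)$, which is positive.

The left-hand side is unchanged if we subtract the constant $\theta_{\La_{d/d'}(\mu)}(z)$ from $\theta_{\tmu_{M_d}}(z)$. By \eqref{theta}, it is therefore at most $\pi(ad\,\E D^2)^{1/2}$. Hence $\liminf d\,\E D^2>0$. Finally, $\E D^4\le Kd^{-2}$ by Theorem \ref{main}, and $\E D\ge(\E D^2)^{3/2}(\E D^4)^{-1/2}$ by H\"older's inequality.
\end{proof}

\begin{rmq}[The tail in $t$]
Take $\psi_\mu(\xi)=\cos\xi-1$. Then $M=\sum_{k\le\mathcal N}u_kv_k^*$, with $\mathcal N$ a Poisson variable of mean $d$, so $\tmu_M(\{0\})\ge1-\mathcal N/d$. Here $C_{\La_\la(\mu)}(w)=w/(1-w)$, and \eqref{defC} holds for all $w<0$. Letting $w\to-\infty$ shows that $\La_\la(\mu)$ has no atom at $0$. Hence, for $0<t\le1/4$,
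$$\PP(\Kol(\tmu_M,\La_\la(\mu))>t)\ge\PP(\mathcal N<d(1-2t))\ge ce^{-Kdt^2}.$$
So only the values of the constants can be improved in Theorem \ref{main}.
\end{rmq}

\subsection{The Gaussian law}
The logarithm cannot be removed from the rate given by Theorem \ref{rigid}. Let $\mu$ be the standard Gaussian law, let $M$ have law $\PP^\mu_{d,d'}$, and let $d'\to\infty$ with $d$ fixed. By the central limit theorem, $\sqrt{d'/d}\,(MM^*-1)$ tends in law to a GUE matrix. By the explicit density of \cite[Section 4.1]{BG07}, the image of $\La_{d/d'}(\mu)$ by $x\mapsto\sqrt{d'/d}\,(x^2-1)$ tends to the corresponding semicircle law. Taking images by this map doubles the Kolmogorov distance between symmetric laws.

Now Claeys, Fahs, Lambert and Webb \cite{CFLW21} proved that the Kolmogorov distance between the spectral law of a GUE matrix and the semicircle law, divided by $(\log d)/d$, tends to $1/\pi$ in probability. By \eqref{lsc}, for any $a<1/(2\pi)$,
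$$\sup_{d'\ge d}\PP\Big(\Kol(\tmu_M,\La_{d/d'}(\mu))>a\frac{\log d}d\Big)\underset{d\to\infty}{\longrightarrow}1.$$
By \eqref{lsc} and the approximation of Remark \ref{gauss}, the same lower bound applies to finite sums of rank-one matrices with suitable weights.

\section{The Hermitian models}\label{s7}

Let $\La$ be the Bercovici-Pata bijection \cite{BP99}. Both $\La$ and the free convolution $\boxplus$ are weakly continuous \cite{BNT02,BV93}. For any infinitely divisible law $\mu$ with Fourier transform $e^{\psi_\mu}$, the distribution $\PP^\mu_d$ of \cite{BG05,CD05} on the Hermitian $d\times d$ matrices is defined by
$$\E\,e^{i\Tr BM}=\exp\big(d\,\E\,\psi_\mu(u^*Bu)\big).$$
We denote by $\mu_M$ the empirical spectral law of $M$. For $\rho$ a finite measure on $\R\setminus\{0\}$, let $Q_\rho$ be the image by $\La$ of the law with exponent $\int(e^{i\xi x}-1)\ud\rho(x)$. Its $R$-transform is $g\mapsto\int x(1-xg)^{-1}\ud\rho(x)$.

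\begin{Th}
Let $A$ be any Hermitian $d\times d$ matrix, and $t>0$.
\begin{itemize}
\item[(a)] For any real numbers $x_1,\ldots,x_n$, if $M=\sum_kx_ku_ku_k^*$ and $\rho=\frac1d\sum_k\delta_{x_k}$, then
$$\PP\big(\Kol(\mu_{A+M},\mu_A\boxplus Q_\rho)>t\big)\le(2d)^Ke^{-cdt}.$$
\item[(b)] For any infinitely divisible law $\mu$, if $M$ has law $\PP_d^\mu$, then
$$\PP\big(\Kol(\mu_{A+M},\mu_A\boxplus\La(\mu))>t\big)\le Ke^{-cdt^2}.$$
\end{itemize}
\end{Th}

\begin{proof}
Let $\rho$ have bounded support. Put $\nu=\mu_A\boxplus Q_\rho$, $g=G_\nu(z)$, $\alpha=-\im g$, and $Z=z-\int x(1-xg)^{-1}\ud\rho(x)$. Then
$$\im Z=\im z+\alpha\int\frac{x^2}{|1-xg|^2}\ud\rho(x).$$
The additivity of the $R$-transform gives $\Tr(Z-A)^{-1}=dg$ for large $|z|$, hence on $\C^+$. As in Lemma \ref{sub}, we deduce that $|g|^2\im Z\le\alpha$, that
\begin{equation}\label{hcon}
\int\Big|\frac{xg}{1-xg}\Big|^2\ud\rho(x)\le1,
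\end{equation}
and that $d\,\theta_\nu(z)$ is the imaginary part of
$$\Tr\log(Z-A)+d(z-Z)g+d\int\log(1-xg)\ud\rho(x).$$
This expression is again stationary in $Z$ and $g$.

(a) Apply Proposition \ref{core} with $m=1$, $H_0=A$, $h_k=x_k$ and $Z(0)=Z$. Then $Z(n)=z$, $N_1(n)=d\alpha\im z$, $N_1(0)\le d$, and $\im f_n=d(\theta_{\mu_{A+M}}(z)-\theta_\nu(z))$. We conclude by Lemma \ref{smooth}, as for Theorem \ref{rigid}.

(b) The proof of Lemma \ref{env} gives
$$\theta_{\nu_1}(z)-\theta_{\nu_0}(z)=\int_0^1\!\!\int\arg(1-xG_{\nu_\tau}(z))\ud(\rho_1-\rho_0)(x)\ud\tau.$$
We split the inner integral into its parts on the two half lines. On each of them, $\arg(1-xg)$ is monotone, and \eqref{hcon} replaces Lemma \ref{sub}(ii). So the proof of Lemma \ref{stab} applies to each part, with the weight attached to the restriction of $\rho_0$ to that half line. The distance $\Kol(\nu_0,\nu_1)$ is thus at most $K(V_++V_-)$, where $V_\pm$ are the two corresponding suprema.

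Now let $X_1,\ldots,X_n$ be independent, $\rho_0=\frac1d\sum_k\operatorname{Law}(X_k)$ and $\rho_1=\frac1d\sum_k\delta_{X_k}$. The variables $V_\pm$ are bounded as in the proof of Theorem \ref{main}(b). Together with (a) and a truncation, this gives the bound $Ke^{-cdt^2}$ for $A+\sum_kX_ku_ku_k^*$ and the law $\mu_A\boxplus Q_{\rho_0}$. It remains to take $n=dq$ variables with Fourier transform $e^{\psi_\mu/q}$, and to let $q\to\infty$ in \eqref{lsc}.
\end{proof}

\subsection*{Question}
In \cite{BG07}, the distribution $\PP^\mu_{d,d'}$ arises as a limit of sums of independent biunitarily invariant matrices with i.i.d.\ singular values. Does the inequality of Theorem \ref{main} hold for such sums, with the rectangular free convolution of the laws of these singular values as reference, uniformly in the number of terms? For one term, this follows from \cite{DKW56}. Our proof uses the independence of the rank-one pieces, and does not cover this case.

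\end{document}
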